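\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pr}[1]{\mathbb P\left[#1\right]}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spread perfect matchings in Dirac hypergraphs via switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$, and let $\cH$ be a $k$-uniform hypergraph on $n\in k\mathbb N$ vertices whose minimum codegree is at least the exact threshold for a perfect matching. Kang, Kelly, K\"uhn, Osthus, and Pfenninger proved that $\cH$ has an $O(n^{-k+1})$-spread random perfect matching, and hence that a perfect matching a.a.s.\ survives if edges are kept independently with probability $p\ge Cn^{-k+1}\log n$. We give a short proof that constructs the random matching from first principles. Two double counts show that a uniformly random matching missing $2k$ vertices is spread, and a single absorber of bounded size completes it. The same two counts also give their theorem on minimum $d$-degrees, and show that in that setting the uniform measure is already spread.
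\end{abstract}

\maketitle

\section{Introduction}

The edges of a \emph{$k$-uniform hypergraph} $\cH$ are $k$-subsets of its vertex set $V(\cH)$. A family of pairwise disjoint edges is a \emph{matching}. It is \emph{optimal} if it misses fewer than $k$ vertices and \emph{perfect} if it misses none. This paper concerns minimum degree conditions under which such matchings survive the random deletion of almost all edges.

\subsection{Perfect matchings in Dirac hypergraphs}

Write $d_\cH(S)$ for the number of edges containing a set $S$, and $\delta_d(\cH)$ for the minimum of $d_\cH(S)$ over all $d$-sets. For $1\le d<k$, let $m_d(k,n)$ be the least integer $D\geq 0$ for which $\delta_d(\cH)\ge D$ forces an optimal matching in an $n$-vertex $k$-uniform hypergraph $\cH$. For $0\le r<k$, put
\[
\overline{\mu_d}^{(r)}(k):=\limsup_{n\to\infty,\ n\equiv r \bmod k}\ m_d(k,n)\Big/\binom{n-d}{k-d}.
\]
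R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} determined $m_{k-1}(k,n)$ for large $n\in k\mathbb N$. We will not need their theorem, only the easy bound
\begin{equation}\label{eq:lower}
m_{k-1}(k,n)>n/2-k\qquad\text{for } n\in k\mathbb N.
\end{equation}
To see this, fix a vertex set $A$ of odd size with $\bigl||A|-n/2\bigr|\le1$, and take as edges all $k$-sets with an even number of vertices in $A$. All codegrees are at least $n/2-k$, and there is no perfect matching.

\subsection{Robust versions of Dirac-type theorems}

Let $\cH_p$ arise from $\cH$ by keeping each edge independently with probability $p$. For complete $\cH$, Johansson, Kahn, and Vu~\cite{JKV} showed that the threshold for a perfect matching in $\cH_p$ has order $n^{-k+1}\log n$. Kang, Kelly, K\"uhn, Osthus, and Pfenninger~\cite{KKKOP} extended this in two ways. The second is their main result, and the first was found independently by Pham, Sah, Sawhney, and Simkin~\cite{PSSS}.

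\begin{theorem}[\cite{KKKOP,PSSS}]\label{thm:general}
Given $k\ge3$, $1\le d<k$, $0\le r<k$, and $\gamma>0$, there is $C>0$ with the following property. If $\cH$ is $k$-uniform on $n\equiv r \pmod k$ vertices, $\delta_d(\cH)\ge(\overline{\mu_d}^{(r)}(k)+\gamma)\binom{n-d}{k-d}$, and $p\ge Cn^{-k+1}\log n$, then a.a.s.\ $\cH_p$ has an optimal matching.
\end{theorem}

\begin{theorem}[\cite{KKKOP}]\label{thm:main}
Given $k\ge3$, there is $C>0$ with the following property. If $\cH$ is $k$-uniform on $n\in k\mathbb N$ vertices, $\delta_{k-1}(\cH)\ge m_{k-1}(k,n)$, and $p\ge Cn^{-k+1}\log n$, then a.a.s.\ $\cH_p$ has a perfect matching.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{KKKOP} uses weak hypergraph regularity, iterative absorption, and both the extremal and the non-extremal analysis of~\cite{RRS}. Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP} later obtained Theorem~\ref{thm:general} for $k\mid n$ by a simpler random clustering method; see also Joos, Lang, and Sanhueza-Matamala~\cite{JLS}. That method needs the slack $\gamma$ in the degree condition. Han and Zhao~\cite{HZ} combined it with lattice-based absorption to prove robustness results below the Dirac threshold, in particular for codegrees at least $(1/k+\gamma)n$. Our aim is a short and elementary proof of Theorem~\ref{thm:main}, which yields Theorem~\ref{thm:general} with little extra work.

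\subsection{Spreadness}

A random matching $M$ in $\cH$ is \emph{$q$-spread} if $\pr{F\subseteq M}\le q^{|F|}$ for every set $F$ of edges. It is enough to check this when $F$ is a nonempty matching. Like the papers above, we rely on the following case of~\cite[Theorem~1.6]{FKNP}.

\begin{theorem}[Frankston, Kahn, Narayanan, and Park~\cite{FKNP}]\label{thm:fknp}
For each $k$ there is $K_0>0$ such that, if an $n$-vertex $k$-uniform hypergraph $\cH$ has a $q$-spread random optimal matching and $p\ge K_0q\log n$, then a.a.s.\ $\cH_p$ has an optimal matching.
\end{theorem}

Theorems~\ref{thm:general} and~\ref{thm:main} therefore follow from the next two statements.

\begin{theorem}\label{thm:general-spread}
Let $\cH$ be as in Theorem~\ref{thm:general}, with $n$ large. Then a uniformly random optimal matching of $\cH$ is $(C/n^{k-1})$-spread, where $C$ depends only on $k$ and $\gamma$.
\end{theorem}

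\begin{theorem}\label{thm:main-spread}
Let $\cH$ be as in Theorem~\ref{thm:main}, with $n$ large. Then $\cH$ has a $(C/n^{k-1})$-spread random perfect matching, where $C$ depends only on $k$.
\end{theorem}

Theorem~\ref{thm:main-spread} is \cite[Theorem~1.6]{KKKOP}. Theorem~\ref{thm:general-spread} strengthens \cite[Theorem~1.5]{KKKOP}, where the measure is specially constructed; it is noted in~\cite{PSSS} that spreadness of the uniform measure is not obvious. In both settings no single optimal matching has probability above $(C/n^{k-1})^{\lfloor n/k\rfloor}$. So we also recover the lower bound $\exp((1-1/k)n\log n-O(n))$ of~\cite{KKKOP} on the number of optimal matchings.

The proof of Theorem~\ref{thm:main-spread} quotes no outside result. The proof of Theorem~\ref{thm:general-spread} quotes only McDiarmid's inequality.

\subsection{Notation}

We identify $\cH$ with its edge set and write $V$ for $V(\cH)$. A matching $M$ covers the set $V(M)$. A set $X\subseteq V$ is \emph{matchable} if the induced hypergraph $\cH[X]$ has a perfect matching. We write $\alpha\ll\beta$ to mean that $\alpha>0$ is sufficiently small in terms of $\beta$. Implicit constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $n$ or $\cH$, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

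\subsection{Proof outline}

A large matching contains a given matching $F$ precisely when the rest of it is a smaller matching avoiding $V(F)$. To show that a uniformly random large matching is spread, we thus need two facts: smaller matchings are not too numerous, and they rarely avoid a given vertex. If $\delta_{k-1}(\cH)\ge2n/5$, each fact follows from one local exchange. This handles matchings that miss $2k$ vertices, and it also shows that the missed set $Z$ is nearly uniform, in the sense that it takes each value with probability $O(n^{-2k})$ (Section~\ref{sec:switch}).

It is then enough to absorb \emph{most} $2k$-sets, which a bounded number of random absorbers will do. The only obstacle is a parity condition on $Z$. If $\Omega(n^{k-1})$ edges have the wrong parity, we reserve a random one and add it to $Z$ when necessary. If not, the random matching probably uses no such edge, and the definition of $m_{k-1}(k,n)$ shows that $Z$ then has the right parity. So we never need to ask whether $\cH$ is close to an extremal example. This argument is in Section~\ref{sec:main}, and the absorbers are built in Section~\ref{sec:absorb}. Section~\ref{sec:general} proves Theorem~\ref{thm:general-spread} and is not needed for the main theorem.

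Several ingredients are borrowed. Counting by switchings goes back at least to McKay~\cite{McKay}. The exchange that enlarges a matching in Lemma~\ref{lem:almost} is a counting form of an argument in~\cite{KO,RRS}. Section~\ref{sec:absorb} is a two-part case of Han's lattice-based absorption~\cite{Han}, which builds on~\cite{RRS} and on the reachability method of Lo and Markstr\"om~\cite{LM}. Correcting parity with a random edge is an idea from~\cite{KKKOP}. Passing degree conditions to random sets of bounded size, as in Section~\ref{sec:general}, is used in~\cite{FK,JLS,KMP}. What is new here is the switching criterion for spreadness and the way it is combined with one bounded absorber.

\section{Switchings}\label{sec:switch}

\subsection{A criterion for spreadness}

Let $\cH$ be $k$-uniform on $n=km+r$ vertices, where $0\le r<k$. For $0\le j\le m$ and $Y\subseteq V$, let $N_j(Y)$ be the number of matchings with $m-j$ edges that cover no vertex of $Y$, and put $N_j:=N_j(\varnothing)$. Let $\cQ_j$ be the set of ordered partitions $(f_0,f_1,\dots,f_m)$ of $V$ with $|f_0|=r$ and $|f_1|=\dots=|f_m|=k$ in which $f_{j+1},\dots,f_m$ are edges.

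\begin{lemma}[Switching criterion]\label{lem:criterion}
Let $\ell\in\{0,2\}$, $m>\ell$, and $K\ge1$. Suppose that for all $\ell<j\le m$,
\begin{enumerate}
\item[(S1)] $|\cQ_j|\le K|\cQ_{j-1}|$, and
\item[(S2)] $N_j(Y)\le (Kj/n)\,N_j(Y\setminus\{v\})$ whenever $v\in Y$ and $|Y|\le k(j-\ell)$.
\end{enumerate}
Then $N_\ell>0$, and a uniformly random matching $M$ with $m-\ell$ edges is $(K(9K)^k/n^{k-1})$-spread.
\end{lemma}

\begin{proof}
We have $|\cQ_j|=N_j\,(m-j)!\,(jk+r)!/(r!\,k!^j)$. Hence (S1) gives
\begin{equation}\label{eq:ratio}
N_j\le K\,\frac{m-j+1}{\binom{jk+r}{k}}\,N_{j-1}\le\frac{Kn}{j^k}\,N_{j-1}.
\end{equation}
As $N_m=1$, it follows that $N_\ell>0$. Let $F$ be a matching with $s$ edges, where $1\le s\le m-\ell$, and put $j:=s+\ell\le3s$. Applying (S2) $ks$ times and~\eqref{eq:ratio} $s$ times, and using $s!\ge(s/3)^s$, we get
\[
\pr{F\subseteq M}=\frac{N_j(V(F))}{N_j}\cdot\frac{N_j}{N_\ell}
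\le\Bigl(\frac{3Ks}{n}\Bigr)^{ks}\,\frac{(Kn)^s}{s!^k}
\le\Bigl(\frac{K(9K)^k}{n^{k-1}}\Bigr)^s.\qedhere
\]
\end{proof}

\subsection{Almost perfect matchings}

\begin{lemma}\label{lem:almost}
Let $1/n\ll1/C_0\ll1/k\le1/3$ with $k\mid n$, and let $\cH$ be $k$-uniform on $n$ vertices with $\delta_{k-1}(\cH)\ge2n/5$. Then $\cH$ has a matching that misses exactly $2k$ vertices. A uniformly random such matching is $(C_0/n^{k-1})$-spread, and it misses any given $2k$-set with probability at most $C_0/n^{2k}$.
\end{lemma}

\begin{proof}
We verify the criterion with $\ell=2$ and $K=20(4k)!$. Fix $3\le j\le m$.

\emph{Proof of} (S1). Given a partition in $\cQ_j$, choose $(k-1)$-sets $S_1\subseteq f_1$, $S_2\subseteq f_2$, and $S_3\subseteq f_j$. For $i\in\{1,\dots,m\}\setminus\{1,2,j\}$, form a bipartite graph between $\{S_1,S_2,S_3\}$ and $f_i$ by joining $S_h$ to $y$ when $S_h\cup\{y\}\in\cH$. Call $i$ \emph{good} if this graph has two disjoint edges. The graph always has at most $3k$ edges. If $i$ is not good, its edges form a star, so there are at most $k$ of them. Hence the number $x$ of good indices satisfies
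\[
3(2n/5-3k)\le km+2kx,
\]
and so $x\ge m/20$. For good $i$, we can repartition $f_1\cup f_2\cup f_j\cup f_i$ so that the new $f_j$ and $f_i$ are edges. The result lies in $\cQ_{j-1}$. Given the result and $i$, there are at most $(4k)!$ possibilities for the original partition. Thus $|\cQ_j|\,m/20\le|\cQ_{j-1}|\,m\,(4k)!$.

\emph{Proof of} (S2). We show, for a slightly larger range of $Y$, that
\begin{equation}\label{eq:cover}
N_j(Y)\le(5kj/n)\,N_j(Y\setminus\{v\})\qquad\text{whenever $v\in Y$ and $|Y|\le k(j-1)$.}
\end{equation}
This is trivial if $kj\ge n/5$, so assume $kj<n/5$. Put $u:=kj-|Y|\ge k$. Take a matching $M$ counted by $N_j(Y)$, a $(k-2)$-set $S$ of vertices outside $V(M)\cup Y$, and a vertex $y\in V(M)$ with $S\cup\{v,y\}\in\cH$. As $M$ misses fewer than $n/5$ vertices, there are at least $N_j(Y)\binom{u}{k-2}n/5$ such triples $(M,S,y)$. Replace the edge $f\in M$ containing $y$ by $S\cup\{v,y\}$. This gives a matching $M'$ counted by $N_j(Y\setminus\{v\})$.

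To recover the triple from $M'$, we choose $y$ in the edge through $v$, and then choose $f\setminus\{y\}$ among the $u+1$ vertices outside $V(M')\cup Y$. So each $M'$ arises at most $(k-1)\binom{u+1}{k-1}=(u+1)\binom u{k-2}$ times. Since $u+1\le kj$, we obtain~\eqref{eq:cover}.

Lemma~\ref{lem:criterion} now gives everything except the last assertion. Let $Z$ be a $2k$-set. Deleting an edge from a matching counted by $N_2(Z)$ gives one counted by $N_3(Z)$, and the result determines the deleted edge. So by~\eqref{eq:cover} and~\eqref{eq:ratio},
\[
(m-2)N_2(Z)\le N_3(Z)\le(15k/n)^{2k}N_3\le(15k/n)^{2k}Kn\,N_2 .
\]
Hence $N_2(Z)/N_2\le C_0/n^{2k}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main-spread}}\label{sec:main}

\begin{definition}[Balanced sets]
Fix a partition $(A,B)$ of $V$ and $a\in\{0,1\}$. A set $Z\subseteq V$ of size divisible by $k$ is \emph{balanced} if $|Z\cap A|\equiv a|Z|/k\pmod2$, and \emph{unbalanced} otherwise.
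\end{definition}

A disjoint union of such sets is balanced if and only if an even number of them are unbalanced.

\begin{definition}[Absorbers]
A matchable set $X$ \emph{absorbs} a set $Z\subseteq V\setminus X$ if $\cH[X\cup Z]$ has a perfect matching in which every edge has at most one vertex in $Z$.
\end{definition}

The next lemma is proved in Section~\ref{sec:absorb}.

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $1/n\ll c\ll1/k\le1/3$ and $t:=8k^2(3k+1)$. Let $\cH$ be $k$-uniform on $n$ vertices with $\delta_{k-1}(\cH)\ge2n/5$. Then there are a partition $(A,B)$ of $V$ with $|A|,|B|\ge n/3$ and $a\in\{0,1\}$ such that every balanced set of size $2k$ or $3k$ is absorbed by at least $cn^t$ sets of size $t$.
\end{lemma}

The exact degree condition is needed only for the following observation.

\begin{lemma}[Parity lemma]\label{lem:parity}
Let $1/n\ll\eta\ll1/k$ with $k\mid n$, and let $\cH$ be $k$-uniform on $n$ vertices with $\delta_{k-1}(\cH)\ge m_{k-1}(k,n)$. Let $(A,B)$ be a partition of $V$ with $|A|,|B|\ge n/3$, and let $a\in\{0,1\}$. If $\cH$ has fewer than $\eta n^{k-1}$ unbalanced edges, then $V$ is balanced.
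\end{lemma}

\begin{proof}
Let $\cK$ be the hypergraph of all balanced $k$-subsets of $V$. For each $0\le j\le k-1$, at least $(n/3k)^{k-1}>k\eta n^{k-1}$ sets $S$ of size $k-1$ have $|S\cap A|=j$. One of them lies in no unbalanced edge of $\cH$, and so satisfies $d_\cK(S)\ge d_\cH(S)\ge m_{k-1}(k,n)$. But $d_\cK(S)$ depends only on $|S\cap A|$. Hence $\delta_{k-1}(\cK)\ge m_{k-1}(k,n)$, so $\cK$ has a perfect matching by the definition of $m_{k-1}(k,n)$. Thus $V$ is a disjoint union of balanced sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-spread}]
Choose constants with $1/n\ll\eta,1/T\ll c,1/C_0\ll1/k$ and $T\in\mathbb N$. By~\eqref{eq:lower}, Lemma~\ref{lem:absorb} applies. Let $t$, $(A,B)$, and $a$ be as given there. We make three random choices.
\begin{enumerate}
\item If $\cH$ has at least $\eta n^{k-1}$ unbalanced edges, let $g$ be a uniformly random one. Otherwise let $g:=\varnothing$.
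\item For $i=1,\dots,T$, let $X_i$ be a uniformly random matchable $t$-set disjoint from $g\cup X_1\cup\dots\cup X_{i-1}$. Put $X:=X_1\cup\dots\cup X_T$.
\item Let $M_0$ be a uniformly random matching in $\cH[V\setminus(g\cup X)]$ that misses exactly $2k$ of its vertices, and let $Z$ be the set of these $2k$ vertices.
\end{enumerate}

Every $2k$-subset of $B$ is balanced, so there are at least $cn^t$ matchable $t$-sets. Only $O(n^{t-1})$ sets of size $t$ meet previously chosen vertices, so each $X_i$ has at least $cn^t/2$ possible values. For any $Y\subseteq V$, at most $(tT)!\,n^{tT-|Y|}$ sequences $(X_1,\dots,X_T)$ cover $Y$. Therefore, with $C_1:=(tT)!\,(2/c)^T$,
\begin{equation}\label{eq:X}
\pr{Y\subseteq X\mid g}\le C_1n^{-|Y|}.
\end{equation}
Since $g\cup X$ has bounded size divisible by $k$, Lemma~\ref{lem:almost} applies in the third step by~\eqref{eq:lower}. Thus, conditional on any outcome of $g,X_1,\dots,X_T$,
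\begin{equation}\label{eq:M0}
M_0\text{ is $(2C_0/n^{k-1})$-spread, and $Z$ takes each value with probability at most $2C_0/n^{2k}$.}
\end{equation}
For a $2k$-set $W\subseteq V\setminus g$, let $W^*:=W$ if $W$ is balanced, and $W^*:=W\cup g$ otherwise.

\begin{claim}\label{cl:balanced}
The probability that $Z^*$ is unbalanced is at most $1/4$.
\end{claim}

\begin{proof}
If $g$ is an unbalanced edge, then $Z^*$ is always balanced. Otherwise there are fewer than $\eta n^{k-1}$ unbalanced edges, and $V$ is balanced by Lemma~\ref{lem:parity}. By~\eqref{eq:X} and~\eqref{eq:M0}, the probability that some unbalanced edge is a subset of $X$ or belongs to $M_0$ is at most
\[
\eta n^{k-1}\bigl(C_1n^{-k}+2C_0n^{-k+1}\bigr)\le1/4.
\]
If there is no such edge, then $V\setminus Z=X\cup V(M_0)$ is a disjoint union of balanced edges, so $Z$ is balanced.
\end{proof}

\begin{claim}\label{cl:absorbed}
The probability that $Z^*$ is balanced but no $X_i$ absorbs it is at most $1/4$.
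\end{claim}

\begin{proof}
Condition on $g$. Call a $2k$-set $W\subseteq V\setminus g$ \emph{bad} if $W^*$ is balanced but no $X_i$ absorbs it. If $W^*$ is balanced, then at least $cn^t/2$ of its absorbers are available when $X_i$ is chosen, whatever the earlier choices. So each $W$ is bad with probability at most $(1-c/2)^T$, and the expected number of bad sets is at most $(1-c/2)^Tn^{2k}$. The bad sets are determined before $M_0$ is chosen. Hence by~\eqref{eq:M0}, $Z$ is bad with probability at most $2C_0(1-c/2)^T\le1/4$.
\end{proof}

Let $\mathcal E$ be the event that some $X_i$ absorbs $Z^*$. By the two claims, $\pr{\mathcal E}\ge1/2$. When $\mathcal E$ holds, fix such an $i$. Take $M_0$, the perfect matching of $\cH[X_i\cup Z^*]$ given by the definition of absorbing, perfect matchings of the other $X_{i'}$, and the edge $g$ if $g\not\subseteq Z^*$. Together they form a perfect matching $M$ of $\cH$.

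Put $q:=\max\{1/\eta,kC_1,2C_0\}/n^{k-1}$, and let $F$ be a nonempty matching. If $\mathcal E$ holds and $F\subseteq M$, then $F$ can be partitioned into $F_1,F_2,F_3$ so that
\[
F_1\subseteq\{g\},\qquad |e\cap X|\ge k-1\text{ for all }e\in F_2,\qquad F_3\subseteq M_0.
\]
Fix one of the $3^{|F|}$ partitions. The first condition has probability at most $q^{|F_1|}$. Given $g$, the second has probability at most $q^{|F_2|}$, by~\eqref{eq:X} and a union bound over the $k^{|F_2|}$ ways to pick $k-1$ vertices from each edge of $F_2$. Given $g,X_1,\dots,X_T$, the third has probability at most $q^{|F_3|}$ by~\eqref{eq:M0}. Therefore
\[
\pr{F\subseteq M\mid\mathcal E}\le2(3q)^{|F|}\le(6q)^{|F|}.
\]
So $M$, conditioned on $\mathcal E$, is the required random perfect matching.
\end{proof}

\section{Proof of Lemma~\ref{lem:absorb}}\label{sec:absorb}

Let $\cH$ be as in Lemma~\ref{lem:absorb}. In this section implicit constants depend only on $k$. A \emph{connector} for distinct vertices $u$ and $v$ is a $(3k-1)$-set $R\subseteq V\setminus\{u,v\}$ such that $R\cup\{u\}$ and $R\cup\{v\}$ are both matchable.

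\begin{claim}\label{cl:connect}
There is a partition $(A,B)$ of $V$ with $|A|,|B|\ge n/3$ such that any two vertices in the same part have $\Omega(n^{3k-1})$ connectors.
\end{claim}

\begin{proof}
Let $L(u)$ be the family of $(k-1)$-sets $S$ with $S\cup\{u\}\in\cH$. Then $|L(u)|\ge\frac{1}{k-1}\binom{n-1}{k-2}\frac{2n}5=\frac25\binom n{k-1}$. Write $u\sim v$ if $|L(u)\cap L(v)|\ge\frac1{100}\binom n{k-1}$, and let $\Gamma(u):=\{v\in V:u\sim v\}$. Note that $u\sim u$. Since $3\cdot\frac25-\frac3{100}>1$, among any three vertices some two are related. Moreover,
\[
\frac{2n}5|L(u)|\le\sum_{S\in L(u)}d_\cH(S)=\sum_{v\in V}|L(u)\cap L(v)|\le\Bigl(|\Gamma(u)|+\frac n{40}\Bigr)|L(u)|,
\]
so $|\Gamma(u)|\ge3n/8$ for every $u$.

We now find a partition such that, for any $u$ and $v$ in the same part, there are $\Omega(n^2)$ pairs $(x,y)$ with $u\sim x\sim y\sim v$. If $|\Gamma(w)\cap\Gamma(w')|\ge n/40$ for all $w,w'$, then any partition with $|A|,|B|\ge n/3$ will do. Otherwise take $w,w'$ for which this fails. The disjoint sets $A_0:=\Gamma(w)\setminus\Gamma(w')$ and $B_0:=\Gamma(w')\setminus\Gamma(w)$ each have size at least $7n/20$. Any two vertices of $A_0$ are related, since neither is related to $w'$, and the same holds for $B_0$. Every vertex is related to at least $3n/8-3n/10=3n/40$ vertices of $A_0\cup B_0$. So we can extend $(A_0,B_0)$ to a partition $(A,B)$ in which each vertex of $A$ is related to at least $3n/80$ vertices of $A_0$, and similarly for $B$ and $B_0$. This partition works, with $x$ and $y$ both taken in $A_0$ or both in $B_0$.

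Given $u\sim x\sim y\sim v$, choose $S_1\in L(u)\cap L(x)$, $S_2\in L(x)\cap L(y)$, and $S_3\in L(y)\cap L(v)$. For distinct $u,v$ in the same part there are $\Omega(n^{3k-1})$ choices of $(x,y,S_1,S_2,S_3)$. In all but $O(n^{3k-2})$ of them, no vertex is used twice and $u,v$ are not used. In that case $\{x,y\}\cup S_1\cup S_2\cup S_3$ is a connector: add $u,x,y$, or else $x,y,v$, to $S_1,S_2,S_3$ respectively. Each connector arises $O(1)$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Take $(A,B)$ from Claim~\ref{cl:connect}, and call $|e\cap A|$ the \emph{type} of an edge $e$. Let $j\in\{0,1,2\}$. As $k\ge3$, there are $\Omega(n^{k-1})$ sets of size $k-1$ with exactly $j$ vertices in $A$, and each lies in at least $2n/5$ edges. So there are $\Omega(n^k)$ edges of type $j$ or $\Omega(n^k)$ edges of type $j+1$. Using this with $j=0$ and then with $j=a+1$, we find $a\in\{0,1\}$ and $b\in\{a+1,a+2\}$ such that each of the types $a$ and $b$ has $\Omega(n^k)$ edges.

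Let $Z$ be a balanced set of size $zk$, where $z\in\{2,3\}$. Since $|Z\cap A|-za$ is even, we can write $|Z\cap A|=za+h(b-a)$ for an integer $h$ with $|h|\le3k$. Choose vertex-disjoint matchings in $V\setminus Z$ as follows:
\begin{itemize}
\item $M_1$ has $4k-z$ edges of type $a$ and $4k$ edges of type $b$;
\item $M_2$ has $4k-h$ edges of type $a$ and $4k+h$ edges of type $b$;
\item $M_3$ has $z$ arbitrary edges (these only make the total size independent of $z$).
\end{itemize}
The sets $Z\cup V(M_1)$ and $V(M_2)$ both have $8k^2$ vertices, and both have $4k(a+b)+h(b-a)$ vertices in $A$. So we can list them as $u_1,\dots,u_{8k^2}$ and $v_1,\dots,v_{8k^2}$ with $u_i$ and $v_i$ in the same part. For each $i$, choose a connector $R_i$ for $u_i$ and $v_i$ that avoids $Z$ and all vertices chosen so far. Let
\[
X:=V(M_1\cup M_2\cup M_3)\cup R_1\cup\dots\cup R_{8k^2},
\]
so that $|X|=16k^2+8k^2(3k-1)=t$.

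The edges of $M_1\cup M_3$ and perfect matchings of the sets $R_i\cup\{v_i\}$ partition $X$. The edges of $M_2\cup M_3$ and perfect matchings of the sets $R_i\cup\{u_i\}$ partition $X\cup Z$, and each of these edges has at most one vertex in $Z$. Hence $X$ absorbs $Z$. At each stage only $O(1)$ vertices had to be avoided, so there were $\Omega(n^k)$ choices for each edge and $\Omega(n^{3k-1})$ for each connector. Each $X$ arises $O(1)$ times, so $Z$ is absorbed by $\Omega(n^t)$ sets of size $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general-spread}}\label{sec:general}

Here we verify the switching criterion with $\ell=0$, so no absorbers are needed. We use McDiarmid's inequality~\cite{McD}: if $\xi$ is a function of at most $t$ independent random variables, and changing one of them changes $\xi$ by at most $b$, then $\pr{\xi\le\mathbb E\xi-\lambda}\le\exp(-2\lambda^2/(tb^2))$ for all $\lambda>0$.

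Put $\mu:=\overline{\mu_d}^{(r)}(k)$ and $h:=k-d$, and choose constants with $1/n\ll1/K\ll1/t,\eps\ll\gamma,1/k$ and $t\in\mathbb N$.

\begin{claim}\label{cl:sample}
Let $\cP$ be a family of disjoint $k$-sets covering at least $(1-\eps)n$ vertices, and let $W$ be a set of at most $2k$ uncovered vertices. Call $(e_1,\dots,e_t)\in\cP^t$ \emph{good} if the $e_i$ are distinct and the set $U:=W\cup e_1\cup\dots\cup e_t$ satisfies $\delta_d(\cH[U])\ge(\mu+\gamma/2)(kt)^h/h!$. Then at least half of the tuples in $\cP^t$ are good.
\end{claim}

\begin{proof}
Choose $e_1,\dots,e_t\in\cP$ independently and uniformly. Fix a set $I$ of $d$ indices, condition on $(e_i)_{i\in I}$, and fix a $d$-set $D\subseteq W\cup\bigcup_{i\in I}e_i$. Let $\cL$ be the family of $h$-sets $S$ that meet $h$ different members of $\cP$ and satisfy $D\cup S\in\cH$. Then
\[
|\cL|\ge\delta_d(\cH)-\eps n^h-kn^{h-1}\ge(\mu+3\gamma/4)n^h/h!.
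\]
Let $\xi$ count the pairs $(J,S)$ in which $J$ is a set of $h$ indices outside $I$, $S\in\cL$, and $S\subseteq\bigcup_{i\in J}e_i$. Since $|\cP|\le n/k$,
\[
\mathbb E\xi=\binom{t-d}{h}\frac{h!\,|\cL|}{|\cP|^h}\ge(\mu+2\gamma/3)\frac{(kt)^h}{h!}.
\]
Changing one $e_i$ with $i\notin I$ changes $\xi$ by at most $k^ht^{h-1}$. So $\xi<(\mu+\gamma/2)(kt)^h/h!$ with probability at most $\exp(-\gamma^2t/(18h!^2))$. If the $e_i$ are distinct, then $d_{\cH[U]}(D)\ge\xi$. By a union bound over $I$ and $D$, the tuple fails to be good with probability at most
\[
t^2/|\cP|+\bigl(tk(d+2)\bigr)^d\exp\bigl(-\gamma^2t/(18h!^2)\bigr)\le1/2.\qedhere
\]
\end{proof}

Suppose that $U$ comes from a good tuple, and that $U'\subseteq U$ satisfies $|U\setminus U'|\le k+1$ and $|U'|\equiv r\pmod k$. Since $t$ is large, the definition of $\mu$ gives
\begin{equation}\label{eq:local}
\delta_d(\cH[U'])\ge(\mu+\gamma/2)\frac{(kt)^h}{h!}-(k+1)|U|^{h-1}\ge(\mu+\gamma/4)\binom{|U'|-d}{h}\ge m_d(k,|U'|),
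\end{equation}
so $\cH[U']$ has an optimal matching.

\begin{proof}[Proof of Theorem~\ref{thm:general-spread}]
By Lemma~\ref{lem:criterion}, it suffices to verify (S1) and (S2) with $\ell=0$. Fix $1\le j\le m$.

\emph{Proof of} (S1). Given a partition in $\cQ_j$, apply Claim~\ref{cl:sample} with $W=f_0\cup f_j$ and with $\cP$ consisting of the other $m-1$ parts. For each good tuple, \eqref{eq:local} with $U'=U$ lets us repartition $U$ so that $f_j$ and the $t$ chosen parts become edges. The result lies in $\cQ_{j-1}$. Given the result and the indices of the chosen parts, there are at most $(kt+2k)!$ possibilities for the original partition. Hence $|\cQ_j|\le2(kt+2k)!\,|\cQ_{j-1}|$.

\emph{Proof of} (S2). This is trivial if $Kj\ge n$, so we may assume that $kj+r\le\eps n$. Put $u:=kj+r-|Y|\ge r$. Take a matching $M$ counted by $N_j(Y)$, an $r$-set $R$ of vertices outside $V(M)\cup Y$, and a good tuple $(e_1,\dots,e_t)$ for $\cP=M$ and $W=R\cup\{v\}$. Then $|U|=kt+r+1$. Choose an edge of $\cH[U]$ through $v$, and delete its vertices and one further vertex from $U$. By~\eqref{eq:local}, what remains contains $t-1$ disjoint edges. Replacing $e_1,\dots,e_t$ by these $t$ new edges gives a matching $M'$ counted by $N_j(Y\setminus\{v\})$.

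The set $U$ is the union of the edge of $M'$ through $v$, another $t-1$ edges of $M'$, and $r+1$ of the $u+1$ vertices outside $V(M')\cup Y$. Given $M'$ and $U$, there are at most $(kt+k)!$ possibilities for $R,e_1,\dots,e_t$, and these determine $M$. Therefore
\[
N_j(Y)\binom ur\frac{(m-j)^t}2\le N_j(Y\setminus\{v\})\,(m-j)^{t-1}\binom{u+1}{r+1}(kt+k)!.
\]
Since $\binom{u+1}{r+1}\le2kj\binom ur$ and $m-j\ge n/(2k)$, this gives (S2).
\end{proof}

\end{document}
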